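\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sh}[1]{\xrightarrow{\;#1\;}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{tmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sparse Polynomial Identities of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonzero polynomial identity of generic $n\times n$ matrices has at least $2^{(3n-2)/2}$ monomials, whatever its degree, and we construct one with $2\cdot n!$ monomials. The previous bounds were $2^n$, due to Arvind, Joglekar, Mukhopadhyay and Raja, and $(n+1)!$. Our bounds determine the minimum for $n\leq 3$: in particular, the sparsest identity of $3\times 3$ matrices has exactly twelve monomials. They also reduce by a third, asymptotically, the size of the matrices needed to test whether a sparse noncommutative polynomial is zero.
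\end{abstract}

\maketitle

\section{Introduction}

A polynomial in noncommuting variables is an identity of the $n\times n$ matrices if it vanishes whenever such matrices are substituted for its variables. By the theorem of Amitsur and Levitzki \cite{AL}, the least degree of a nonzero identity is $2n$. Bogdanov and Wee \cite{BW} used this to test whether a polynomial of degree $D$ is zero, by evaluating it on random matrices of size $\lfloor D/2\rfloor+1$. A small circuit can compute a polynomial of exponential degree, however, so one would like criteria that do not involve the degree. The simplest other measure of a polynomial is its number of monomials.

\begin{problem*}
Determine the least number $s(n)$ of monomials in a nonzero polynomial identity of generic $n\times n$ matrices.
\end{problem*}

Equivalently, $s(n)$ is the least number of distinct words in generic matrices that can be linearly dependent over the ground field. Neither the length of the words nor the number of matrices is bounded, so even for a fixed $n$ this is not a priori a finite problem.

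The standard polynomial has $(2n)!$ monomials. The classical identity of algebraicity
\begin{equation}\label{eq:algebraicity}
\sum_{\pi}\sgn(\pi)\,x^{\pi(0)}y_1x^{\pi(1)}y_2\cdots y_nx^{\pi(n)},
\end{equation}
in which $\pi$ runs over the permutations of $\{0,\dots,n\}$, has only $(n+1)!$ (see \cite{DF} for background on matrix identities). In the other direction, Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR} proved that a nonzero polynomial with $m$ monomials is not an identity for matrices of size $\log_2m+1$. Their argument gives $s(n)\geq 2^n$. As far as we know, $2^n\leq s(n)\leq(n+1)!$ were the best bounds available. We improve both, over an arbitrary field.

\begin{tmain}
For every $n\geq 1$ we have
\[2^{(3n-2)/2}\leq s(n)\leq 2\cdot n!.\]
The upper bound is the number of monomials of the identity
\[P_n=\sum_{\pi\in S_n}\sgn(\pi)\left(v^{\pi(1)}u^{\pi(2)}v^{\pi(3)}\cdots+(-1)^n\,u^{\pi(1)}v^{\pi(2)}u^{\pi(3)}\cdots\right),\]
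where $u=xy$, $v=yx$, and each product consists of $n$ powers whose bases alternate.
\end{tmain}

This solves the problem for $n\leq 3$, the values being $2$, $4$ and $12$ (Corollary~\ref{cor:small}). It also shows that a nonzero polynomial with $m$ monomials is detected by matrices of size $\lfloor\frac23\log_2(2m)\rfloor+1$ (Corollary~\ref{cor:testing}). We do not solve the problem in general. Already for $n=4$ we only obtain $32\leq s(4)\leq 48$, and we do not know whether $s(n)$ grows faster than every exponential.

The proof in \cite{AJMR} isolates a monomial by repeatedly halving the set of monomials, and each halving costs one row and one column of a triangular matrix. Triangular matrices cannot give more, since they satisfy the identity $(xy-yx)^n$, which has $2^n$ monomials. We keep the halving, but use the same extra row and column to read a word from both of its ends. If the two ends carry independent information, an identity of size $n$ breaks into four identities of size $n-1$. If it breaks into only two, we show that each piece is related to a shifted copy of itself. Such a relation passes from one size to the next until it forces a splitting into four. The description of block triangular evaluations by derivatives that we use is in the spirit of Fox \cite{Fox} and Lewin \cite{Lewin}. The polynomial $P_n$ comes from the same determinant as \eqref{eq:algebraicity}, with its rows chosen so that most of the terms cancel.

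The paper is organized as follows. Section~\ref{sec:prelim} reduces the problem to homogeneous polynomials in two variables and introduces their halves and cells. Section~\ref{sec:bordering} explains how relations among $n\times n$ matrices give relations among $(n-1)\times(n-1)$ matrices. Section~\ref{sec:sparse} contains the main theorem, its consequences and its proof.

\section{Preliminaries}\label{sec:prelim}

We fix a field $K$, of any characteristic. The \defi{length} $|f|$ of a polynomial $f$ in the free algebra $K\langle x_1,x_2,\dots\rangle$ is the number of words that occur in $f$ with nonzero coefficient. The number of letters in a word $w$ is its degree, and $w_p$ denotes its $p$-th letter.

\subsection{Identities of generic matrices}

Generic matrices are matrices whose entries are independent commuting indeterminates. We write $T_n$ for the ideal of polynomials that vanish on generic $n\times n$ matrices, and set
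\[s(n)=\min\{|f|:0\neq f\in T_n\}.\]
The elements of $T_n$ vanish on $M_n(C)$ for every commutative $K$-algebra $C$. If $K$ is infinite, then $T_n$ is the ideal of all identities of $M_n(K)$.

A \defi{form} is a homogeneous polynomial in the two noncommuting variables $x,y$. We regard $0$ as a form of every degree.

\begin{lemma}\label{lem:basic}
Let $n\geq 1$.
\begin{enumerate}
\item If $w,w'$ are words, then $wfw'\in T_n$ if and only if $f\in T_n$.
\item $T_n\subset T_1$, and $s(n)\geq 2$.
\item There is a form of length $s(n)$ in $T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generic matrices are invertible over the field of rational functions in their entries. This proves (1), and shows that $T_n$ contains no word, so $s(n)\geq2$. Substituting scalar matrices gives $T_n\subset T_1$.

For (3), multiplying all the matrices by a new indeterminate shows that $T_n$ contains the homogeneous components of its elements. A nonzero element of least length is therefore homogeneous. Replace its variables by distinct words in $x,y$ of one and the same positive degree. The result lies in $T_n$, and distinct monomials remain distinct.
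\end{proof}

\subsection{Halves and cells}

A \defi{subsum} of a form $f$ is a form obtained by deleting some of the terms of $f$, possibly none or all. We say that $f$ \defi{splits into $j$ pieces in $T_n$} if its terms can be partitioned into $j$ nonzero subsums that lie in $T_n$. In that case
\begin{equation}\label{eq:split}
|f|\geq j\cdot s(n).
\end{equation}
A nonzero form $f\in T_n$ is \defi{minimal in $T_n$} if $0$ and $f$ are its only subsums in $T_n$. Otherwise it splits into two pieces in $T_n$, namely a suitable subsum and its complement.

Let $f$ be a nonzero form in $T_1$. We write $l(f)$ and $r(f)$ for the first and the last position at which the words of $f$ do not all have the same letter. These positions exist because $|f|\geq2$. Moreover $l(f)<r(f)$. Indeed, if they were equal, $f$ would consist of two words that differ in a single letter, and these remain linearly independent when $x$ and $y$ commute.

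\begin{definition}\label{def:cells}
For $a\in\{x,y\}$, the \defi{left half} $L_af$ is the subsum of the terms of $f$ with the letter $a$ in position $l(f)$. For $b\in\{x,y\}$, the \defi{right half} $R_bf$ is the subsum of the terms with the letter $b$ in position $r(f)$. The subsum of the terms that belong to both $L_af$ and $R_bf$ is called the \defi{cell} of type $(a,b)$, provided that it is nonzero.
\end{definition}

All four halves are nonzero, so there are three possibilities:
\begin{itemize}
\item $f$ has two cells, and each of them is both a left half and a right half.
\item $f$ has three cells. If $(a,b)$ is the missing type, then $L_af$ and $R_bf$ are two different cells.
\item $f$ has four cells.
\end{itemize}

\begin{example}\label{ex:cells}
Let $u=xy$ and $v=yx$. The form
\[P_2=vu^2-v^2u+uv^2-u^2v\]
has $l(P_2)=1$ and $r(P_2)=6$. Its two cells are $v(u-v)u$ and $u(v-u)v$. The form
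\[\sum_{\pi\in S_3}\sgn(\pi)\,v^{\pi(1)}u^{\pi(2)}v^{\pi(3)},\]
which is one of the two cells of $P_3$, has three cells. They collect the terms with $\pi(1)=1$, with $\pi(2)=1$, and with $\pi(3)=1$.
\end{example}

A nonzero form $f\in T_1$ of degree $d$ is \defi{trimmed} if $l(f)=1$ and $r(f)=d$. Deleting the longest common prefix and suffix of the words of $f$ produces a trimmed form, whose subsums, halves and cells correspond to those of $f$. By Lemma~\ref{lem:basic}(1), this does not affect whether a subsum lies in a given $T_n$.

\section{Lowering the size of the matrices}\label{sec:bordering}

This section contains the two results on which the lower bound rests, Propositions~\ref{prop:onesided} and~\ref{prop:twosided}. Both come from adding one row and one column to generic matrices of size $n-1$. We first describe the type of relation that occurs in them.

\subsection{Shifts}\label{sec:shifts}

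Let $\Gamma$ be the free group on $x,y$, and let $\deg:\Gamma\to\mathbb{Z}$ be the homomorphism with $\deg x=\deg y=1$. An element of $\Gamma$ can be evaluated on any pair of invertible matrices.

\begin{definition}\label{def:shift}
Let $g,h$ be forms of the same degree, and let $k\in\mathbb{Z}$. We write
\[g\sh{k}h\pmod{T_n}\]
if there exist $c\in K^{\times}$ and $\alpha,\beta\in\Gamma$, with $\deg\alpha=k$ and $\deg\beta=-k$, such that $\alpha g\beta=ch$ holds for a pair of generic $n\times n$ matrices.
\end{definition}

The equality $\alpha g\beta=ch$ takes place over a polynomial ring localized at two determinants. It therefore holds for every pair of invertible $n\times n$ matrices over an extension field of $K$.

\begin{lemma}\label{lem:shift}
Shifts modulo $T_n$ have the following properties.
\begin{enumerate}
\item If $g\sh{k}h$, then $h\sh{-k}g$, and $g\in T_n$ if and only if $h\in T_n$.
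\item If $e\sh{j}g$ and $g\sh{k}h$, then $e\sh{j+k}h$.
\item If $g+h\in T_n$, then $g\sh{0}h$.
\item For words $w,w'$, we have $g\sh{k}h$ if and only if $wgw'\sh{k}whw'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow by inverting and by multiplying the group elements in the definition. For (3), take $\alpha=\beta=1$ and $c=-1$. For (4), replace $\alpha$ and $\beta$ by $w\alpha w^{-1}$ and $w'^{-1}\beta w'$.
\end{proof}

Let $f$ be a nonzero form in $T_n$. By (3), we have $L_xf\sh{0}L_yf$ and $R_xf\sh{0}R_yf$ modulo $T_n$. In a shift relation modulo $T_n$ we can thus write $Lf$ and $Rf$ without saying which half is meant.

\subsection{Bordered matrices}

For the rest of this section we assume that $n\geq2$. Let $X,Y$ be generic matrices of size $n-1$. Let $\tau$ be a further indeterminate, $\xi$ a row of $n-1$ further indeterminates, and $\eta$ a column of $n-1$ further indeterminates. Given letters $a,b\in\{x,y\}$, we consider the $n\times n$ matrices
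\begin{equation}\label{eq:border}
\tilde X=\begin{pmatrix}\tau&\delta_{ax}\,\xi\\ \delta_{bx}\,\eta&X\end{pmatrix},\qquad
\tilde Y=\begin{pmatrix}\tau&\delta_{ay}\,\xi\\ \delta_{by}\,\eta&Y\end{pmatrix},
\end{equation}
where $\delta$ is the Kronecker symbol. When a word in $\tilde X,\tilde Y$ is multiplied out, one can pass from the first block to the second only at a letter $a$, and back only at a letter $b$. The power of $\tau$ counts the letters at which one stays in the first block.

\subsection{Reading from one end}

\begin{proposition}\label{prop:onesided}
Let $e,g,h$ be forms of the same degree $d$ that are minimal in $T_{n-1}$.
\begin{enumerate}
\item If $e\sh{k}h\pmod{T_n}$, then $l(h)=l(e)+k$ and $r(h)=r(e)+k$. Moreover,
\[Le\sh{k}Lh\quad\text{and}\quad Re\sh{k}Rh\pmod{T_{n-1}}.\]
\item Suppose that $e+g+h\in T_n$, $l(e)<l(h)$ and $r(e)<r(h)$. Then $l(g)=l(e)$ and $r(g)=r(h)$. Moreover,
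\[Le\sh{0}Lg\quad\text{and}\quad Rg\sh{0}Rh\pmod{T_{n-1}}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix letters $a,b$. For a form $f=\sum c_ww$ of degree $d$, define two matrices of size $n-1$ by
\begin{align*}
Df&=\sum_{p=1}^d\tau^{p-1}\sum_{w:\,w_p=a}c_w\,(w_{p+1}\cdots w_d)(X,Y),\\
D'f&=\sum_{q=1}^d\tau^{d-q}\sum_{w:\,w_q=b}c_w\,(w_1\cdots w_{q-1})(X,Y).
\end{align*}
Suppose that $f$ is minimal in $T_{n-1}$. Write
\[L_af=u_f\cdot f^L,\qquad R_bf=f^R\cdot v_f,\]
where $u_f$ is a word of degree $l(f)$ and $v_f$ is a word of degree $d-r(f)+1$. For $p<l(f)$, the coefficient of $\tau^{p-1}$ in $Df$ is either an empty sum, or the value of $f$ with a common prefix removed. In both cases it vanishes. For $p=l(f)$ it is $f^L(X,Y)$, which is nonzero because $L_af\notin T_{n-1}$. The same reasoning applies at the other end. The terms of lowest order in $\tau$ of $Df$ and $D'f$ are therefore
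\begin{equation}\label{eq:lowest}
\tau^{l(f)-1}f^L(X,Y)\neq0\qquad\text{and}\qquad\tau^{d-r(f)}f^R(X,Y)\neq0.
\end{equation}

Set $\eta=0$ in \eqref{eq:border}. Then $\tilde X,\tilde Y$ are block upper triangular, and invertible over the field of rational functions. For $f\in T_{n-1}\subset T_1$ and $\alpha\in\Gamma$ we have
\[f(\tilde X,\tilde Y)=\begin{pmatrix}0&\xi\cdot Df\\0&0\end{pmatrix},\qquad
\alpha(\tilde X,\tilde Y)=\begin{pmatrix}\tau^{\deg\alpha}&*\\0&\alpha(X,Y)\end{pmatrix}.\]
If we set $\xi=0$ instead, we get block lower triangular matrices with the same diagonal blocks, and the lower left block of $f(\tilde X,\tilde Y)$ is $D'f\cdot\eta$.

To prove (1), evaluate a relation $\alpha e\beta=ch$ as in Definition~\ref{def:shift} on these two pairs of matrices. Since $\xi$ and $\eta$ are generic, we obtain
\[\tau^k\,De\cdot\beta(X,Y)=c\,Dh,\qquad\tau^{-k}\,\alpha(X,Y)\cdot D'e=c\,D'h.\]
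Comparing the terms of lowest order with the help of \eqref{eq:lowest}, we find that $l(h)=l(e)+k$ and $r(h)=r(e)+k$, and that $e^L\beta=ch^L$ and $\alpha e^R=ch^R$ hold for $X,Y$. Consequently
\[(u_hu_e^{-1})\cdot L_ae\cdot\beta=c\,L_ah,\qquad\alpha\cdot R_be\cdot(v_e^{-1}v_h)=c\,R_bh\]
hold for $X,Y$. As $\deg(u_hu_e^{-1})=k$ and $\deg(v_e^{-1}v_h)=-k$, these are the required shifts.

To prove (2), evaluate $e+g+h$ on the same matrices. We get
\[Dg=-De-Dh,\qquad D'g=-D'h-D'e.\]
By \eqref{eq:lowest} and the hypotheses, the second term on each right hand side has strictly higher order in $\tau$ than the first. Hence $l(g)=l(e)$ and $r(g)=r(h)$, and $g^L=-e^L$ and $g^R=-h^R$ hold for $X,Y$. Restoring the prefixes and suffixes as in the proof of (1) gives the two shifts by $0$.
\end{proof}

\subsection{Reading from both ends}

\begin{proposition}\label{prop:twosided}
Let $f\in T_n$ be a trimmed form of degree $d$.
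\begin{enumerate}
\item Every cell of $f$ lies in $T_{n-1}$.
\item Let $t$ be the minimum of the numbers $l(g)-1$ and $d-r(g)$, as $g$ runs over the cells of $f$. Then $t\geq1$. Suppose that $a,b$ are letters such that $h=L_af$ and $e=R_bf$ are cells, not necessarily distinct, that are minimal in $T_{n-1}$. Then
\[r(h)=d-t\quad\Longleftrightarrow\quad l(e)=t+1,\]
and if these equalities hold, then $Rh\sh{t}Le\pmod{T_{n-1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f=\sum c_ww$. For letters $a,b$ and positions $p<q$, put
\[f_{p,q}=\sum_{w:\,w_p=a,\ w_q=b}c_w\,w_{p+1}\cdots w_{q-1}.\]
Evaluate $f$ on the matrices \eqref{eq:border}. The part of the upper left entry that is linear in $\xi$ and linear in $\eta$ equals
\[\sum_{p<q}\tau^{d-1-(q-p)}\;\xi\cdot f_{p,q}(X,Y)\cdot\eta.\]
It vanishes because $f\in T_n$. Since $\tau,\xi,\eta$ are generic, we conclude that
\begin{equation}\label{eq:diagonal}
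\sum_{q-p=m}f_{p,q}\in T_{n-1}\qquad\text{for every }m\geq1.
\end{equation}
For $m=d-1$ the only summand is $f_{1,d}$. The cell of type $(a,b)$, if it exists, is $af_{1,d}\,b$. This proves (1).

By (1), $l(g)$ and $r(g)$ are defined for every cell $g$. The words of a cell share their first and their last letter, so $t\geq1$. By the definition of $t$, they in fact share their first $t$ and their last $t$ letters. Also, $t+1\leq l(g)<r(g)\leq d-t$.

We apply \eqref{eq:diagonal} with $m=d-1-t$. The summands are indexed by
\[(p,q)=(1+j,\,d-t+j),\qquad 0\leq j\leq t.\]
If $0<j<t$, then $p$ is among the first $t$ positions and $q$ is among the last $t$. The contribution of a cell $g$ to $f_{p,q}$ is then either zero, or $g$ with a common prefix and suffix removed. Hence $f_{p,q}\in T_{n-1}$ for these $j$, and we are left with
\begin{equation}\label{eq:twoterms}
f_{1,d-t}+f_{t+1,d}\in T_{n-1}.
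\end{equation}

Let $A$ be the subsum of the terms of $h$ with the letter $b$ in position $d-t$, and let $B$ be the subsum of the terms of $e$ with the letter $a$ in position $t+1$. Let $z$ be the common suffix of degree $t$ of the words of $h$, and let $z'$ be the common prefix of degree $t$ of the words of $e$. The cell $h$ contains all the words of $f$ that begin with $a$, and $e$ contains all those that end with $b$. Therefore
\[A=a\cdot f_{1,d-t}\cdot bz,\qquad B=z'a\cdot f_{t+1,d}\cdot b.\]
By \eqref{eq:twoterms}, the equality $z'Az^{-1}=-B$ holds for $X,Y$. Thus $A\sh{t}B\pmod{T_{n-1}}$.

If $r(h)<d-t$, then $A$ is $0$ or $h$, and lies in $T_{n-1}$. If $r(h)=d-t$, then $A$ is a right half of $h$, and by minimality it does not lie in $T_{n-1}$. In the same way, $B\notin T_{n-1}$ precisely when $l(e)=t+1$, and in that case $B$ is a left half of $e$. Both assertions of (2) now follow, using Lemma~\ref{lem:shift}(1).
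\end{proof}

\section{The sparsest identities of matrices}\label{sec:sparse}

Section~\ref{sec:results} states the main theorem and derives its consequences. The proof occupies Section~\ref{sec:proof}.

\subsection{Main result and consequences}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $n\geq 1$ we have
\[2^{(3n-2)/2}\leq s(n)\leq 2\cdot n!.\]
The upper bound is the number of monomials of the identity
\[P_n=\sum_{\pi\in S_n}\sgn(\pi)\left(v^{\pi(1)}u^{\pi(2)}v^{\pi(3)}\cdots+(-1)^n\,u^{\pi(1)}v^{\pi(2)}u^{\pi(3)}\cdots\right),\]
where $u=xy$, $v=yx$, and each product consists of $n$ powers whose bases alternate.
\end{theorem}

\begin{corollary}\label{cor:small}
We have $s(1)=2$, $s(2)=4$ and $s(3)=12$. In particular, any eleven distinct words in generic $3\times3$ matrices are linearly independent over $K$, and there are twelve that are not.
\end{corollary}

\begin{proof}
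For $n=1,2,3$, the lower bounds in Theorem~\ref{thm:main} are $\sqrt2$, $4$ and $8\sqrt2>11$. The upper bounds are $2$, $4$ and $12$.
\end{proof}

\begin{corollary}\label{cor:testing}
Let $f$ be a nonzero noncommutative polynomial of degree $D$ with at most $m$ monomials, and let
\[n=\left\lfloor\tfrac23\log_2(2m)\right\rfloor+1.\]
Let $S$ be a nonempty finite subset of an extension field of $K$. Evaluate $f$ on $n\times n$ matrices whose entries are chosen independently and uniformly from $S$. The result is zero with probability at most $D/\#S$.
\end{corollary}

\begin{proof}
Since $m<2^{(3n-2)/2}$, we have $f\notin T_n$. Some entry of the value of $f$ on generic matrices is thus a nonzero commutative polynomial of degree at most $D$. By the Schwartz--Zippel lemma \cite{Schwartz,Zippel}, such a polynomial vanishes at a random point with coordinates in $S$ with probability at most $D/\#S$.
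\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

We prove the lower bound by an induction that involves a second quantity.

\begin{definition}\label{def:linked}
A nonzero form $f\in T_n$ is \defi{linked in $T_n$} if
\[Rf\sh{k}Lf\pmod{T_n}\qquad\text{for some }k>0.\]
We write $s^*(n)$ for the least length of a form that is linked in $T_n$, with $s^*(n)=\infty$ if there is none.
\end{definition}

By Lemma~\ref{lem:shift}(4), a linked form remains linked when it is trimmed. The proof has four steps.

\defi{Step 1:} We show that $P_n$ is an identity of length $2\cdot n!$.

\defi{Step 2:} We show that a nonzero form in $T_n$ splits into three pieces in $T_{n-1}$, or into two linked ones.

\defi{Step 3:} We show that a linked form in $T_n$ splits into four pieces in $T_{n-1}$, or into three linked ones.

\defi{Step 4:} We solve the resulting recursion for $s(n)$ and $s^*(n)$.

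\subsubsection{Step 1}

For $0\leq i\leq n$, let $z_i=u$ if $i$ is even and $z_i=v$ if $i$ is odd. Consider
\[Q_n=\sum_{\pi}\sgn(\pi)\,z_0^{\pi(0)}z_1^{\pi(1)}\cdots z_n^{\pi(n)},\]
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. This is the determinant of the array $(z_i^j)_{0\leq i,j\leq n}$, with the factors of each term written in the order of the rows. A determinant of this kind is alternating in its columns, and is linear in each column over the central scalars.

Substitute generic $n\times n$ matrices for $x$ and $y$. The matrices $xy$ and $yx$ have the same characteristic polynomial $\lambda^n+c_{n-1}\lambda^{n-1}+\cdots+c_0$. By the Cayley--Hamilton theorem,
\[z_i^n=-\sum_{j<n}c_jz_i^j\qquad\text{for all }i.\]
The last column of the array is therefore a linear combination of the others with scalar coefficients, and $Q_n\in T_n$.

Now expand $Q_n$ in the free algebra. Suppose that $\pi(i)=0$ with $0<i<n$. Since $z_{i-1}=z_{i+1}$, we have
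\[z_{i-1}^{\pi(i-1)}z_i^{\pi(i)}z_{i+1}^{\pi(i+1)}=z_{i-1}^{\pi(i-1)+\pi(i+1)}.\]
Exchanging $\pi(i-1)$ and $\pi(i+1)$ preserves the word and changes the sign, so these terms cancel in pairs. The terms with $\pi(0)=0$ give the summands of $P_n$ that begin with $v$. The terms with $\pi(n)=0$ give those that begin with $u$, with the factor $(-1)^n$ coming from the $n$ inversions that involve the value $0$. Hence $Q_n=P_n$.

The $2\cdot n!$ terms of $P_n$ are distinct as words in $u,v$. They remain distinct as words in $x,y$, because $u$ and $v$ are different words of the same degree. This proves the upper bound.

\subsubsection{Step 2}

\begin{proposition}\label{prop:step2}
For $n\geq2$ we have $s(n)\geq\min\{3s(n-1),\ 2s^*(n-1)\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, there is a trimmed form $f\in T_n$ of length $s(n)$. Let $d$ be its degree. We may assume that $|f|<3s(n-1)$. By \eqref{eq:split}, $f$ does not split into three or more pieces in $T_{n-1}$. Its cells lie in $T_{n-1}$ by Proposition~\ref{prop:twosided}(1). It follows that $f$ has exactly two cells $f_0,f_1$, and that both are minimal in $T_{n-1}$.

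Each $f_i$ is both a left and a right half of $f$. We can therefore apply Proposition~\ref{prop:twosided}(2) with $h=f_i$ and $e=f_j$, for any $i,j\in\{0,1\}$. It shows that the four conditions
\[r(f_0)=d-t,\qquad r(f_1)=d-t,\qquad l(f_0)=t+1,\qquad l(f_1)=t+1\]
are equivalent. One of them holds by the definition of $t$, so all of them do. Taking $i=j$, we obtain
\[Rf_i\sh{t}Lf_i\pmod{T_{n-1}}\qquad\text{for }i=0,1.\]
Since $t\geq1$, both cells are linked in $T_{n-1}$. Hence $|f|\geq2s^*(n-1)$.
\end{proof}

\subsubsection{Step 3}

\begin{proposition}\label{prop:step3}
For $n\geq2$ we have $s^*(n)\geq\min\{4s(n-1),\ 3s^*(n-1)\}$.
\end{proposition}

\begin{proof}
Let $f$ be a trimmed form of degree $d$ that is linked in $T_n$, with $Rf\sh{k}Lf$ and $k>0$. We may assume that $|f|<4s(n-1)$, so that $f$ does not split into four pieces in $T_{n-1}$. By Proposition~\ref{prop:twosided}(1), $f$ then has two or three cells.

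Suppose that it has two. Each cell $g$ is both a left and a right half of $f$, so $g\sh{k}g\pmod{T_n}$. If $g$ were minimal in $T_{n-1}$, Proposition~\ref{prop:onesided}(1) would give $l(g)=l(g)+k$, which is absurd. Both cells thus split into two pieces in $T_{n-1}$, and $f$ splits into four. This contradicts our assumption.

So $f$ has three cells, and all three are minimal in $T_{n-1}$, since otherwise $f$ would again split into four pieces. Let $(a,b)$ be the missing type. Put $h=L_af$ and $e=R_bf$, and let $g$ be the third cell. Since $f$ is linked, $e\sh{k}h\pmod{T_n}$. Proposition~\ref{prop:onesided}(1) gives $l(e)<l(h)$ and $r(e)<r(h)$, together with
\begin{equation}\label{eq:first}
Le\sh{k}Lh,\qquad Re\sh{k}Rh\pmod{T_{n-1}}.
\end{equation}
As $e+g+h=f\in T_n$, Proposition~\ref{prop:onesided}(2) now gives $l(g)=l(e)$ and $r(g)=r(h)$, together with
\begin{equation}\label{eq:second}
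Le\sh{0}Lg,\qquad Rg\sh{0}Rh\pmod{T_{n-1}}.
\end{equation}

The number $t$ of Proposition~\ref{prop:twosided}(2) is therefore $\min\{l(e)-1,\,d-r(h)\}$. So at least one of the equalities $l(e)=t+1$ and $r(h)=d-t$ holds. By that proposition both do, and
\begin{equation}\label{eq:third}
Rh\sh{t}Le\pmod{T_{n-1}}.
\end{equation}
Combining \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}, we obtain three chains of shifts modulo $T_{n-1}$:
\begin{gather*}
Re\sh{k}Rh\sh{t}Le,\\
Rg\sh{0}Rh\sh{t}Le\sh{0}Lg,\\
Rh\sh{t}Le\sh{k}Lh.
\end{gather*}
The total shifts are $k+t$, $t$ and $t+k$, all of which are positive. By Lemma~\ref{lem:shift}(2), the three cells are linked in $T_{n-1}$. Hence $|f|\geq3s^*(n-1)$.
\end{proof}

\subsubsection{Step 4}

We prove by induction on $n$ that
\[s(n)\geq2^{(3n-2)/2}\qquad\text{and}\qquad s^*(n)\geq2^{(3n-1)/2}.\]
For $n=1$, both inequalities follow from $s^*(1)\geq s(1)\geq2$. Let $n\geq2$. Since $3>2^{3/2}$, the induction hypothesis gives
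\[3s(n-1)\geq2^{(3n-2)/2},\qquad 3s^*(n-1)\geq2^{(3n-1)/2}.\]
It also gives
\begin{align*}
2s^*(n-1)&\geq2\cdot2^{(3n-4)/2}=2^{(3n-2)/2},\\
4s(n-1)&\geq4\cdot2^{(3n-5)/2}=2^{(3n-1)/2}.
\end{align*}
Propositions~\ref{prop:step2} and~\ref{prop:step3} complete the induction, and with it the proof of Theorem~\ref{thm:main}.\qed

\end{document}
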